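\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\p}{\mathsf p}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Strichartz estimates for Schr\"odinger equations with metrics of order zero and critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
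\begin{document}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $\R^d$ whose metric is a symbol of order zero, convex near infinity, and whose electric and magnetic potentials grow at most quadratically and linearly. Local-in-time Strichartz estimates hold without loss outside a ball in two cases: for all admissible pairs if the metric is close to the flat one at infinity in the scale-invariant $C^2$ norm, and for all non-endpoint pairs if the potentials are subcritical. No decay of the metric is required in either case. In the remaining cases we prove the estimates with the loss $(\log|H|)^{1/2}$ at the endpoint and $(\log\log|H|)^{1/p}$ away from it, and we show by nontrapping examples that both losses are optimal for $d\ge2$. For nontrapping metrics all the estimates hold on the whole space.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and
$$
H=\frac12\sum_{a,b=1}^d(D_a-A_a(x))g^{ab}(x)(D_b-A_b(x))+V(x),\qquad D=-i\partial_x,
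$$
where the coefficients are smooth and real and $g=(g^{ab})$ is symmetric and uniformly positive definite. We ask which Strichartz estimates $e^{-itH}$ satisfies when $g$ need not have a limit at infinity and the potentials may have critical growth.

\begin{assumption}\label{A}
For every multi-index $\alpha$,
$$
|\partial^\alpha g(x)|+\jb x^{-1}|\partial^\alpha A(x)|+\jb x^{-2}|\partial^\alpha V(x)|\le C_\alpha\jb x^{-|\alpha|}.
$$
\end{assumption}

Under this assumption $H$ is essentially self-adjoint on $C_0^\infty(\R^d)$. We call $(p,q)$ \emph{admissible} if
$$
2\le p\le\infty,\qquad 2\le q<\infty,\qquad \frac2p=d\Big(\frac12-\frac1q\Big).
$$
The \emph{endpoint} $p=2$ occurs only for $d\ge3$.

We first review what is known. For $H=-\Delta/2$, the bound $\|e^{-itH}\varphi\|_{L^pL^q}\le C\|\varphi\|_{L^2}$ is due to Strichartz \cite{Str}, Ginibre--Velo \cite{GV} and Keel--Tao \cite{KT}. For the flat metric, the parametrices of Fujiwara \cite{Fu} and Yajima \cite{Ya} give it locally in time for quadratic $V$ and linear $A$, provided that the derivatives of the magnetic field are of short range. Nontrapping asymptotically flat metrics were treated in \cite{ST,RZ,BT}. Tataru \cite{Ta} and Marzuola--Metcalfe--Tataru \cite{MMT}, working with decaying potentials, weakened asymptotic flatness to
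\begin{equation}\label{dini}
\sum_{j\ge0}\ \sup_{|x|\approx2^j}\ \sum_{|\alpha|\le2}|x|^{|\alpha|}|\partial^\alpha(g(x)-I)|<\infty .
\end{equation}

Variable metrics and growing potentials were combined by Mizutani \cite{M1}. His main theorem gives the estimates without loss outside a ball when $g-I$, $A$ and $V$ all satisfy the bounds of Assumption \ref{A} with an extra factor $\jb x^{-\mu}$, $\mu>0$. For $\mu=0$ he obtained estimates with the loss $\jb H^\ep$; see also \cite{M2}. That result uses two conditions on the Hamilton flow of $k(x,\xi)=\frac12\xi\cdot g(x)\xi$. The first is the \emph{nontrapping condition}: every trajectory with $\xi\ne0$ tends to spatial infinity as $t\to\pm\infty$. The second comes from Doi \cite{Doi}.

\begin{assumption}[Convexity]\label{C}
There is a smooth function $f\ge1$ on $\R^d$, tending to $+\infty$ at infinity and with bounded derivatives of all orders $\ge2$, such that $H_k^2f\ge ck$ for large $|x|$, where $c>0$ and $H_k$ is the Hamilton field of $k$.
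\end{assumption}

We determine the exact loss for $\mu=0$. It is governed by two independent conditions, each of which follows from $\mu>0$. Below, $\ep_d>0$ is a small constant depending only on $d$.
\begin{itemize}
\item[(F)] $\displaystyle\limsup_{|x|\to\infty}|x|^{|\alpha|}|\partial^\alpha(g(x)-I)|<\ep_d$ for $|\alpha|\le2$.
\item[(S)] For some $\nu\in(0,1]$, the bounds on $A$ and $V$ in Assumption \ref{A} hold with an extra factor $\jb x^{-\nu}$.
\end{itemize}
Condition (F) implies Assumption \ref{C} with $f=1+|x|^2$.

\begin{theorem}[Estimates without loss]\label{T1}
Let Assumptions \ref{A} and \ref{C} hold, and let $(p,q)$ be admissible. Suppose that
\begin{itemize}
\item[\rm(1)] \emph{(F)} holds, or
\item[\rm(2)] \emph{(S)} holds and $p>2$.
\end{itemize}
Then there is $R_0>0$ such that, for every $T>0$,
$$
\|\one_{|x|>R_0}e^{-itH}\varphi\|_{L^p([-T,T];L^q)}\le C_T\|\varphi\|_{L^2}.
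$$
\end{theorem}

For the remaining cases, set
$$
\ell_2(E)=\log(e+|E|),\qquad \ell_p(E)=\log\log(e^e+|E|)\quad(p>2).
$$

\begin{theorem}[The general case]\label{T2}
Let Assumptions \ref{A} and \ref{C} hold. There is $R_0>0$ such that, for every admissible pair and every $T>0$,
$$
\|\one_{|x|>R_0}e^{-itH}\varphi\|_{L^p([-T,T];L^q)}\le C_T\|\ell_p(H)^{1/p}\varphi\|_{L^2}.
$$
\end{theorem}

By \cite[Theorem 1.5]{M1}, Assumptions \ref{A} and \ref{C} and the nontrapping condition imply that $\one_{|x|\le R_0}e^{-itH}$ is bounded from $L^2$ to $L^p([-T,T];L^q)$. This gives the following.

\begin{corollary}[Estimates on the whole space]
Under the nontrapping condition, Theorems \ref{T1} and \ref{T2} hold without the factor $\one_{|x|>R_0}$.
\end{corollary}

\begin{theorem}[Optimality]\label{T3}
Let $(p,q)$ be admissible and $\kappa_0>0$. Consider either of the cases
\begin{itemize}
\item[\rm(1)] $d\ge3$, $p=2$, $A=0$, $V=0$;
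\item[\rm(2)] $d\ge2$, $2<p<\infty$, $A=0$.
\end{itemize}
There is a nontrapping $H$ of this form, satisfying Assumptions \ref{A} and \ref{C} and $|g-I|+\jb x|\nabla g|\le\kappa_0$, for which the estimate
$$
\|\one_{|x|>R}\,e^{-itH}\varphi\|_{L^p([0,1];L^q)}\le C\|\mathfrak m(|H|)\varphi\|_{L^2}
$$
fails for all $R,C$ and every nondecreasing $\mathfrak m\ge1$ with $\mathfrak m(E)=o(\ell_p(E)^{1/p})$ as $E\to\infty$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{T1}(1) contains the main theorem of \cite{M1}. It also proves the extension to critical potentials that was expected in \cite[Remark 1.7]{M1} for long-range metrics. It requires neither \eqref{dini} nor the short-range condition on the magnetic field. Unlike \cite{Ta,MMT}, however, we treat only smooth, time-independent coefficients and bounded times.

(2) Theorem \ref{T1}(2) imposes no closeness to the flat metric.

(3) By Theorem \ref{T3}, the second derivatives cannot be omitted from (F), and neither (S) nor $p>2$ can be omitted from Theorem \ref{T1}(2).
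\end{remark}

We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of the semiclassical and dyadic parameters, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The letters $c,\gamma$ denote small positive constants that may change from line to line.

Here is the idea of the proofs. At frequency $1/h$, the difficult region is $1\ll|x|\ll1/h$, which consists of about $\log(1/h)$ dyadic annuli. On each annulus the estimates hold without loss, and the issue is whether one solution can saturate them on many annuli. We compare only annuli whose radii have ratio $\Lambda\le h^{-c}$. This suffices, and it allows semiclassical errors to contain powers of $\Lambda$. Parametrices on logarithmically long time intervals were used to remove a loss in \cite{BGH}.

Under (F), the dispersive estimate between two annuli fails by at most a small power of $\Lambda$, which local smoothing compensates. Without (F) there can be conjugate points, which obstruct dispersive estimates \cite{HW,JZ}. We then show that a solution which nearly saturates a non-endpoint estimate concentrates on a small ball, and that spreading along the ray prevents a second concentration. The first of these steps is a refined Strichartz inequality in the tradition of \cite{BV,JKV,BS}, and it uses Lee's bilinear estimate \cite{Lee}. A critical potential can reverse the spreading, but only about $\log\log(1/h)$ times.

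Section \ref{S2} contains the reductions and the estimates on one annulus. In Section \ref{S3} we deduce Theorems \ref{T1} and \ref{T2} from two propositions, which are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} constructs the examples.

\section{Semiclassical preliminaries}\label{S2}

Assumptions \ref{A} and \ref{C} are in force until the end of Section \ref{S5}. We use the standard semiclassical calculus, including Egorov's theorem and the WKB parametrix for bounded times; see \cite{Zw}.

\subsection{Littlewood--Paley reduction}

Put $U(t)=e^{-ithH}$. The $h$-Weyl symbol of $h^2H$ is
$$
p_h=k(x,\xi-hA)+h^2V+\frac{h^2}8\sum_{a,b}\partial_a\partial_bg^{ab}.
$$
For $1\le|x|\le1/h$ and bounded $\xi$,
\begin{equation}\label{pert}
|x|^{|\alpha|}|\partial_x^\alpha\partial_\xi^\beta(p_h-k)|\lesssim
\begin{cases}h|x|&\text{in general},\\ h^\nu&\text{under (S)}.\end{cases}
\end{equation}

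\begin{proposition}[{\cite[Corollary 2.6 and Proposition 3.2]{M1}}]\label{LP}
Fix $R\ge1$ and sufficiently small $\ep,h_0>0$. There are $\theta\in C_0^\infty(\R\setminus\{0\})$ and symbols $a_h$ with
$$
|\partial_x^\alpha\partial_\xi^\beta a_h|\lesssim\jb x^{-|\alpha|},\qquad
\supp a_h\subset\{R\le|x|\le\ep/h,\ 1/9\le p_h\le9\},
$$
such that, for all admissible pairs,
$$
\|\one_{|x|>2R}e^{-itH}\varphi\|_{L^p([0,\ep];L^q)}^2\lesssim\|\varphi\|_{L^2}^2+\sum_{h=2^{-n}\le h_0}\|a_h(x,hD)e^{-itH}\theta(h^2H)\varphi\|_{L^p([0,\ep];L^q)}^2 .
$$
\end{proposition}

Both cited statements are proved for $\mu\ge0$. We take $\theta$ even so as to include the negative spectrum, which does not affect their proofs. From now on $h$ is small and $\J=[0,\ep/h]$.

\subsection{Outgoing propagation}

The \emph{variables of scale $r$}, where $1\le r\le1/h$, are obtained by dividing $x$ and $t$ by $r$. In them the semiclassical parameter is $\hbar=h/r\in[h^2,h]$ and the symbol is $\p(x,\xi)=p_h(rx,\xi)$. We write $\U(t)$ for the rescaled propagator, $\Phi_t=(X,\Xi)$ for the flow of $\p$, and $\Op$ for the Weyl quantization. All derivatives of $\p$ are bounded where $c\le|x|\le1/(hr)$ and $|\xi|\le C$. Our symbols are supported in such regions, so $\p$ may be cut off outside them when the calculus is applied.

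We have $f\approx\jb x^2$. The upper bound is clear. For the lower bound, join a large sublevel set of $f$ to $x$ by a shortest unit-speed geodesic. Along it $f'(0)\ge0$ and $f''\gtrsim1$, and its length is comparable to $|x|$ for large $|x|$.

By \eqref{pert}, $H_{p_h}^2f=H_k^2f+O(h|x|)$. Hence, for suitable $R_1,\ep_1,c_0>0$,
\begin{equation}\label{conv}
H_{p_h}^2f\ge c_0\quad\text{and}\quad|\xi|\approx|\partial_\xi p_h|\approx1
\end{equation}
on $\mathcal D=\{R_1\le|x|\le\ep_1/h,\ 1/16\le p_h\le16\}$. Choose $c_1>0$ with $f\ge16c_1|x|^2$, and put $c_2=(c_0c_1/2)^{1/2}$.

Decompose $a_h$ dyadically in $x$ into pieces supported in $2^{j-1}\le|x|\le2^{j+1}$, where $R/2\le2^j\le2\ep/h$. In the variables of scale $2^j$, split each piece by a fixed partition of unity into boundedly many symbols $b_j$, each supported in a ball of radius $\delta$. Let $\B_j$ be the concentric ball of radius $3\delta$.

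The function $2^{-j}H_{p_h}f$ is uniformly Lipschitz in these variables. Thus, for small $\delta$ and $b_j\ne0$, the ball $\B_j$ lies in $\{1/4\le|x|\le4,\ 1/10\le\p\le10\}$, and one of the inequalities $\pm H_{p_h}f\ge-c_22^j$ holds throughout $\B_j$. Complex conjugation exchanges the two signs, reverses time and replaces $A$ by $-A$. It is therefore enough to study one family $(b_j)_j$ with the sign $+$. We set
$$
B_j=b_j(x,hD),\qquad T_jv(t)=B_jU(t)v\quad(t\in\J).
$$

Let $r=2^l$ and $t_n=(2^n-1)r$. A \emph{broken trajectory} is a path that starts in $\B_l$ and follows $H_{p_h}$, except that at each time $t_n$, $n\ge1$, it may jump by at most $h^{1/8}$ in the variables of scale $2^nr$.

\begin{lemma}\label{classical}
There is $C_0$, independent of $R$ and $\ep$, with the following property. If $R$ is large and $\ep,h$ are small, every broken trajectory stays in $\mathcal D$ for $t\in\J$ and satisfies
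\begin{equation}\label{escape}
C_0^{-1}(r+t)\le|x(t)|\le C_0(r+t).
\end{equation}
Under \emph{(F)}, $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose that, up to time $t$, we have $1/16\le p_h\le16$ and \eqref{escape} with $2C_0$. If $R\ge4C_0R_1$ and $6C_0\ep\le\ep_1$, the path lies in $\mathcal D$ up to that time. The $n$th jump changes $p_h$, $H_{p_h}f$ and $f$ by $O(h^{1/8})$, $O(h^{1/8}2^nr)$ and $O(h^{1/8}4^nr^2)$, respectively. There are $O(\log(1/h))$ jumps. So $p_h$ changes by $o(1)$, and integrating \eqref{conv} twice gives
$$
f(x(t))\ge c_1r^2-c_2rt+\tfrac12c_0t^2-o(1)(r+t)^2\ge\tfrac14c_1r^2+\tfrac18c_0t^2 .
$$
Together with $f\lesssim|x|^2$ and the bound on the speed, this gives \eqref{escape} for a suitable $C_0$ and closes the continuity argument. Under (F) we use $f=1+|x|^2$. Then $c_0$, $c_1$ and the bound on the speed are absolute once $R_1$ is large and $\ep_1$ is small.
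\end{proof}

An operator is \emph{negligible} if its $L^{q'}\to L^q$ norm is $O(h^\infty)$ for $2\le q\le\infty$.

\begin{lemma}\label{prop}
There are $C$ and $n_0$ such that, for $|t|\le\ep/h$:

\emph{(1)} $B_jU(t)B_j^*$ is negligible unless $|t|\le C2^j$;

\emph{(2)} if $j\ge l+n_0$, then $B_jU(t)B_l^*$ is negligible unless $C^{-1}2^j\le t\le C2^j$.
\end{lemma}

\begin{proof}
Let $\mathcal K_0=\B_l$. Let $\mathcal K_{n+1}$ be the $h^{1/8}$-neighborhood, at scale $2^{n+1}r$, of the image $\mathcal K_n'$ of $\mathcal K_n$ under the flow for time $2^nr$. Lemma \ref{classical} applies to all these sets.

Choose symbols $e_n$ supported in $\mathcal K_n$, with derivatives $O(h^{-|\alpha|/8})$ at scale $2^nr$, such that $e_0=1$ on the $\delta$-neighborhood of $\supp b_l$ and $e_{n+1}=1$ on the $\frac12h^{1/8}$-neighborhood of $\mathcal K_n'$. Egorov's theorem, for rescaled time at most one, gives
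$$
(1-\Op(e_{n+1}))U(2^nr)\Op(e_n)=O_{L^2\to L^2}(h^\infty)
$$
uniformly in $n$. By induction, $\|(1-\Op(e_n))U(t_n)B_l^*\|\le C^nO(h^\infty)$. This is $O(h^\infty)$ because $n\lesssim\log(1/h)$.

One more application of Egorov's theorem, for $t_n\le t\le t_{n+1}$, shows that for all $j,l$ and $t\in\J$ we have $B_jU(t)B_l^*=O_{L^2\to L^2}(h^\infty)$ unless $2^j\approx2^l+t$. The frequency localization of $B_j$ and $B_l$ converts this into negligibility. Taking adjoints handles $t<0$, and both assertions follow.
\end{proof}

When $j\ge l+n_0$ we put $\Lambda=2^{j-l}$, and we increase $n_0$ when necessary. In the variables of scale $2^l$, call a function \emph{tame} if it and each of its derivatives is $O(\Lambda^{C_\alpha})$. For $0\le s\le t\lesssim\Lambda$ with $2^lt\in\J$, the map $\Phi_{t-s}$ on $\Phi_s(\B_l)$ and its inverse are tame. Indeed, by \eqref{escape} they are, up to dilations by factors $O(\Lambda)$, compositions of $O(\log\Lambda)$ maps with uniformly bounded derivatives, one for each dyadic time interval.

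Whenever we use tameness, only finitely many derivatives will matter. Consequently an error $\hbar^{1/2}\Lambda^C$ is smaller than any prescribed power of $\Lambda^{-1}$ if $\Lambda\le h^{-c}$ with $c$ small.

\subsection{Estimates on one annulus}

In the variables of scale $2^j$, for $|t|\le\tau_0$ with $\tau_0$ small, the WKB parametrix gives
\begin{equation}\label{wkb}
B_j\U(t)v=Ew(t,\cdot)+O(\hbar^\infty)\|v\|_{L^2},\qquad
Ew(t,x)=\hbar^{-d/2}\int e^{iS(t,x,\xi)/\hbar}a(t,x,\xi)w(\xi)\,d\xi .
\end{equation}
Here $w$ is the unitary semiclassical Fourier transform of $v$, the amplitude is bounded in $C_0^\infty$, and $S=x\cdot\xi-t\p+O(t^2)$ is the smooth solution of the Hamilton--Jacobi equation. As in \cite{BGT}, stationary phase yields
\begin{equation}\label{short}
\|B_j\U(t)B_j^*\|_{L^1\to L^\infty}\lesssim|\hbar t|^{-d/2},\qquad|t|\le\tau_0 .
\end{equation}

\begin{lemma}\label{one}
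Partition $\J$ into intervals $I$ of length $\tau_02^j$, the last one possibly shorter. For every admissible pair,
\begin{equation}\label{l2I}
\sum_I\|T_jv\|_{L^p(I;L^q)}^2\lesssim h^{-2/p}\|v\|_{L^2}^2 .
\end{equation}
In particular $\|T_j\|_{L^2\to L^pL^q}\lesssim h^{-1/p}$ and $\|T_j\|_{L^2\to L^2L^2}\lesssim2^{j/2}$.
\end{lemma}

\begin{proof}
By \eqref{short} and the Keel--Tao theorem \cite{KT}, each $\one_IT_j$ has norm $O(h^{-1/p})$. By Lemma \ref{prop}(1), for each $I$ the operator $\one_IT_jT_j^*\one_{I'}$ is $O(h^\infty)$ for all but boundedly many of the $O(1/h)$ intervals $I'$. Schur's test proves the dual form of \eqref{l2I}. The last assertion follows from the case $p=\infty$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

The interaction of different annuli is controlled by the next two propositions. Put $q_0=2(d+2)/d$, so that $(q_0,q_0)$ is admissible.

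\begin{proposition}\label{P1}
Assume \emph{(F)}. There is $c>0$ such that, for $2^{n_0}\le\Lambda\le h^{-c}$ and $|t|\le\ep/h$,
$$
\|B_jU(t)B_l^*\|_{L^1\to L^\infty}\lesssim\Lambda^{1/10}(h2^j)^{-d/2}.
$$
\end{proposition}

\begin{proposition}\label{P2}
Let $\omega_j=h^\nu$ if \emph{(S)} holds, and $\omega_j=h2^j$ otherwise. There are $c,\gamma>0$ such that, for $2^{n_0}\le\Lambda\le\omega_j^{-c}$,
$$
\|T_jT_l^*\|_{L^{q_0'}(\J\times\R^d)\to L^{q_0}(\J\times\R^d)}\lesssim h^{-2/q_0}\Lambda^{-\gamma}.
$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
First let $2\le p\le q$. Suppose that the indices $j$ can be divided into $N_h$ blocks within each of which
\begin{equation}\label{orth}
\|T_jT_l^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim h^{-2/p}2^{-\gamma|j-l|}.
\end{equation}
By Schur's test and duality, the sum of $\|T_jv\|_{L^pL^q}^2$ over one block is $O(h^{-2/p}\|v\|_{L^2}^2)$. The spatial supports of the $T_jv$ have bounded overlap, so
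$$
\Big\|\sum_jT_jv\Big\|_{L^pL^q}^p\lesssim\sum_j\|T_jv\|_{L^pL^q}^p\lesssim N_hh^{-1}\|v\|_{L^2}^p .
$$
Returning to the original time variable, we get
\begin{equation}\label{Nh}
\|a_h(x,hD)e^{-itH}v\|_{L^p([0,\ep];L^q)}\lesssim N_h^{1/p}\|v\|_{L^2}.
\end{equation}
For $p>q$, this estimate follows by interpolation between $(q_0,q_0)$ and $(\infty,2)$.

By Lemma \ref{one}, \eqref{orth} always holds with $\gamma=0$. Hence we need only check it for $j\ge l+n_0$. Moreover, if it holds for $(q_0,q_0)$, then interpolation with an admissible pair having larger $q$ gives it for every pair with $2<p\le q$. We now count the blocks.

\emph{Under} (F). Let $\Lambda\le h^{-c}$. By Lemma \ref{one}, $T_jT_l^*$ has norm $O(2^j\Lambda^{-1/2})$ on $L^2L^2$. For $2\le a\le\infty$, Proposition \ref{P1}, Lemma \ref{prop}(2) and Young's inequality bound its norm from $L^{a'}L^1$ to $L^aL^\infty$ by $C2^{2j/a}\Lambda^{1/10}(h2^j)^{-d/2}$. Interpolate with parameter $\vartheta=1-2/q$, choosing $a$ so that $1/p=1/q+\vartheta/a$. The resulting bound is
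$$
C2^{2j/p}(h2^j)^{-2/p}\Lambda^{-1/q+\vartheta/10}=Ch^{-2/p}\Lambda^{-(12-q)/(10q)}.
$$
Since $q\le6$ both for $(q_0,q_0)$ and at the endpoint, \eqref{orth} holds in blocks of length $c\log_2(1/h)$. Thus $N_h\lesssim1$.

\emph{Under} (S), \emph{with $p>2$.} Proposition \ref{P2} permits blocks of length $c\nu\log_2(1/h)$. Again $N_h\lesssim1$.

\emph{In general, with $p>2$.} Put $n_j=\log_2(1/(h2^j))\in[1,\log_2(1/h)]$. Proposition \ref{P2} applies when $n_l-n_j\le cn_j$. The sets $\{j:(1+c)^i\le n_j<(1+c)^{i+1}\}$ can therefore serve as blocks, and $N_h\lesssim\log\log(1/h)$.

\emph{In general, with $p=2$.} Blocks with one element give $N_h\lesssim\log(1/h)$.

Insert \eqref{Nh} into Proposition \ref{LP} and sum over $h$ by the spectral theorem. This proves both theorems on $[0,\ep]$. Time translation extends them to $[-T,T]$.
\end{proof}

\section{Dispersive estimates between distant annuli}\label{S4}

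In this section we assume (F) and prove Proposition \ref{P1}. We work in the variables of scale $2^l$ and put $\sigma=1/(15d)$.

\begin{lemma}\label{expand}
Let $\ep_d$ be small, $R$ large and $\ep$ small. For $(y,\eta),(y,\eta')\in\B_l$ and $2^lt\in\J$,
$$
|X(t,y,\eta)-X(t,y,\eta')|\ge\tfrac12t(1+t)^{-3\sigma}|\eta-\eta'|.
$$
\end{lemma}

\begin{proof}
Let $(u(t),v(t))$ be the difference of the two trajectories, so that $u(0)=0$ and $v(0)=\eta-\eta'\neq0$. By (F) and \eqref{pert},
\begin{equation}\label{small}
|\partial_x^\alpha\partial_\xi^\beta(\p-|\xi|^2/2)|\le C_d\,\ep_d(1+t)^{-|\alpha|},\qquad|\alpha+\beta|\le2,
\end{equation}
where $(2C_0)^{-1}\le|x|/(1+t)\le2C_0$ and $|\xi|\le7$. We claim that
\begin{equation}\label{ode}
|\dot u-v|,\ (1+t)|\dot v|\ \le\ \sigma\Big(|v|+\frac{|u|}{1+t}\Big).
\end{equation}
If $|u|\le(1+t)/(2C_0)$, the segment joining the two points lies in the above region by \eqref{escape}, and we use the mean value theorem. Otherwise we apply \eqref{small} with $|\alpha+\beta|=1$ to each trajectory separately. In both cases \eqref{ode} follows for $\ep_d$ depending only on $d$, because $C_0$ is absolute.

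For small $t>0$ we have $|u|<2t|v|$. As long as $|u|\le2t|v|$, \eqref{ode} gives $|\dot v|\le3\sigma|v|/(1+t)$. Hence $|v(t)|\ge(1+t)^{-3\sigma}|v(0)|$, and $|v(s)|\le(t/s)^{3\sigma}|v(t)|$ for $0<s\le t$. Therefore
$$
|u(t)-tv(t)|\le6\sigma\int_0^t|v(s)|\,ds\le\frac{6\sigma}{1-3\sigma}t|v(t)|\le\frac t2|v(t)|.
$$
So the inequality $|u|<2t|v|$ persists, and $|u|\ge t|v|/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By Lemma \ref{prop} we may assume that the rescaled time satisfies $t\approx\Lambda$. Fix $y$. By Lemma \ref{expand}, for $\tau_0\le s\le t$ the map $\eta\mapsto X(s,y,\eta)$ is a diffeomorphism from $\{\eta:(y,\eta)\in\B_l\}$ onto its image. Its inverse is tame, and its Jacobian satisfies
$$
\Delta(s,\eta):=|\det\partial_\eta X|\gtrsim s^{d-3d\sigma}=s^{d-1/5}.
$$
On the image define $\Psi(s,X(s,y,\eta))=\int_0^s(\Xi\cdot\partial_\xi\p-\p)\,ds'$. Then $\partial_x\Psi=\Xi$ and $\partial_s\Psi+\p(x,\partial_x\Psi)=0$, and $\Psi$ is tame.

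Let $N=d+1$. Stationary phase in the short-time parametrix gives, at $s=\tau_0$,
\begin{equation}\label{lag}
\U(s)B_l^*\delta_y=\hbar^{-d/2}e^{i\Psi(s,\cdot)/\hbar}\sum_{n<N}\hbar^n\beta_n(s,\cdot)+O_{L^2}(\hbar^{N-d/2}),
\end{equation}
with $\beta_n(\tau_0,\cdot)$ bounded in $C_0^\infty$ and supported in $X(\tau_0,y,\supp b_l(y,\cdot))$.

Since $\p$ is quadratic in $\xi$, we have exactly
$$
e^{-i\Psi/\hbar}(\hbar D_s+\Op(\p))e^{i\Psi/\hbar}=-i\hbar\mathcal T+\hbar^2L,\qquad
\mathcal T=\partial_s+W\cdot\partial_x+\tfrac12\operatorname{div}W .
$$
Here $W=\partial_\xi\p(x,\partial_x\Psi)$, and $L$ is a second-order operator whose coefficients have bounded derivatives on the region considered. Continue the $\beta_n$ along the trajectories by solving $\mathcal T\beta_0=0$ and $\mathcal T\beta_n=-iL\beta_{n-1}$. In the coordinates $(s,\eta)$ we have $\mathcal T=\Delta^{-1/2}\partial_s\Delta^{1/2}$. It follows that all $\beta_n$ are tame and that $|\beta_0(t,\cdot)|\lesssim\Lambda^{-d/2+1/10}$. By Duhamel's formula, \eqref{lag} holds at $s=t$ with remainder $O_{L^2}(\hbar^{N-d/2}\Lambda^C)$.

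The operator $B_j$ has norm $O(1)$ on $L^\infty$ and norm $O(\hbar^{-d/2})$ from $L^2$ to $L^\infty$. Thus
$$
\|B_j\U(t)B_l^*\delta_y\|_{L^\infty}\lesssim\hbar^{-d/2}\big(\Lambda^{-d/2+1/10}+\hbar\Lambda^C\big)\lesssim\Lambda^{1/10}(\hbar\Lambda)^{-d/2}
$$
if $c$ is small. In the original variables the kernel is multiplied by $2^{-ld}$, which gives the assertion.
\end{proof}

\section{Almost orthogonality for general metrics}\label{S5}

This section proves Proposition \ref{P2}. Let $\mathcal Q_j$ be the family of balls in $\R^d$ of radius $(h2^j)^{1/2}$.

\subsection{A refined Strichartz estimate}

Put $s=(d+3)/(d+1)$. We use the following case of Lee's bilinear estimate \cite[Theorem 1.1]{Lee}.

\begin{theorem}[Lee]\label{lee}
Let $W_\lambda w(t,x)=\int e^{i\lambda\phi(t,x,\xi)}a(t,x,\xi)w(\xi)\,d\xi$, where $a$ and $\phi$ range over bounded subsets of $C_0^\infty$ and $C^\infty$, respectively. Suppose that $\phi$ is a sufficiently small smooth perturbation of $x\cdot\xi-\frac t2\xi\cdot G\xi$, with $G$ in a compact set of positive definite matrices. If the supports of $w_1,w_2$ are separated by a fixed positive distance, then for $\kappa>0$ and $\lambda\ge1$,
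$$
\|W_\lambda w_1\,W_\lambda w_2\|_{L^s(\R^{1+d})}\le C_\kappa\lambda^{-(d+1)/s+\kappa}\|w_1\|_{L^2}\|w_2\|_{L^2}.
$$
\end{theorem}

The estimate is used in this uniform form, together with parabolic rescaling, in \cite{Lee,BS}; see \cite{SchT} for a quantitative treatment of rough flows. For $d=1$ it follows from H\"ormander's $L^2$ theorem for nondegenerate phases.

\begin{lemma}\label{refined}
There is $\gamma>0$ such that, for $\|v\|_{L^2}\le1$,
$$
h^{1/q_0}\|T_jv\|_{L^{q_0}(\J\times\R^d)}\lesssim m^\gamma,\qquad
m:=h+\sup_{t\in\J}\sup_{Q\in\mathcal Q_j}\|T_jv(t)\|_{L^2(Q)}.
$$
\end{lemma}

\begin{proof}
We may assume $m\le1$. Since $q_0>2$, \eqref{l2I} reduces the claim to one interval of the partition in Lemma \ref{one}. Pass to the variables of scale $2^j$, call that interval $I_0$, and write $u(t)=B_j\U(t)v$. The balls $Q$ now have radius $\hbar^{1/2}$. For an interval $I\subset I_0$ of length $\tau$, put $\rho=(\hbar\tau)^{1/2}$ and
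$$
[u]_{a,b}=\tau^{-1/a}\rho^{d(1/2-1/b)}\|u\|_{L^a(I;L^b)}.
$$

\emph{Step 1: $[u]_{2s,2s}\lesssim m^\gamma$ for every $I$.} We use a version of the Whitney decomposition of \cite{TVV}. By time translation let $I=[0,\tau]$, and replace $u$ by $Ew$ using \eqref{wkb}. Let $\Pi_\alpha$ and $\Pi_{\le\alpha}$ be Littlewood--Paley projections to $|\hbar D_x|\approx\alpha$ and $|\hbar D_x|\lesssim\alpha$. Put $K=m^{-1/d}$ and $\alpha_0=K\hbar/\rho$.

The kernel of $\Pi_{\le\alpha_0}$ is concentrated at the scale $\rho/K\le\hbar^{1/2}$. Hence $\Pi_{\le\alpha_0}|u(t)|^2$ is $O((K/\rho)^dm^2)$ in $L^\infty$ and $O(1)$ in $L^1$. Its contribution to $[u]_{2s,2s}^2$ is $O(m^{1-1/s})$. The frequencies $\alpha\gg1$ contribute $O(\hbar^\infty)$. For $\alpha_0\le\alpha\lesssim1$, put $\lambda=\alpha^2\tau/\hbar\ge K^2$. It remains to prove
\begin{equation}\label{high}
\tau^{-1/s}\rho^{d(1-1/s)}\big\|\Pi_\alpha|Ew|^2\big\|_{L^s(I\times\R^d)}\lesssim\lambda^{-1/(d+4)},
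\end{equation}
since the sum of these bounds over dyadic $\alpha$ is $O(K^{-2/(d+4)})$.

Split $w$ into its restrictions to cubes of side $c\alpha$. The $x$-gradient of $S(t,x,\xi)-S(t,x,\xi')$ is $\xi-\xi'+O(\tau_0|\xi-\xi'|)$, and its higher derivatives are $O(|\xi-\xi'|)$. Also $\alpha/\hbar\ge\hbar^{-1/2}$. Integration by parts shows that, up to $O(\hbar^\infty)$, only pairs of cubes at distance $\approx\alpha$ contribute to \eqref{high}.

Let $w_1,w_2$ be the restrictions to such a pair, and let $\xi_0$ be the center of the first cube. Use $y=\partial_\xi S(t,x,\xi_0)$ as the space coordinate. Divide space-time into tubes indexed by $n\in\Z^d$, on which
$$
t=\tau t',\qquad y=\alpha\tau(n+x'),\qquad (t',x')\in[0,1]^{1+d}.
$$
Substitute $\xi=\xi_0+\alpha\xi'$ and $\tilde w_i(\xi')=\alpha^{d/2}w_i(\xi)$. Taylor's formula in $\xi$ gives
$$
\frac{S(t,x,\xi)-S(t,x,\xi_0)}\hbar=\lambda(n\cdot\xi'+\phi),\qquad
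\phi=x'\cdot\xi'-\frac{t'}2\xi'\cdot G\xi'+O(\tau),
$$
where $G=\partial_\xi^2\p(\alpha\tau n,\xi_0)$ and the error is $O(\tau)$ with all derivatives. So Theorem \ref{lee} applies when $\tau_0$ is small, and on the $n$th tube
$$
|Ew_i|=(\alpha/\hbar)^{d/2}|W_\lambda(e^{i\lambda n\cdot\xi'}\tilde w_i)|.
$$

To sum over the tubes, write $\tilde w_i=\zeta_i\sum_{n'}w_{i,n'}$. Here $\zeta_i$ is a smooth cutoff to a slightly larger cube, and $w_{i,n'}$ is obtained by restricting the inverse Fourier transform of $\tilde w_i$ to $\lambda(n'+[0,1)^d)$. For large $|n-n'|$, integration by parts in $\xi'$ bounds $W_\lambda(e^{i\lambda n\cdot\xi'}\zeta_iw_{i,n'})$ pointwise by $O((\lambda|n-n'|)^{-\infty})\|w_{i,n'}\|_{L^2}$. On the $n$th tube we may therefore apply Theorem \ref{lee} with $\|\tilde w_i\|_{L^2}$ replaced by $\sum_{n'}\jb{n-n'}^{-d-1}\|w_{i,n'}\|_{L^2}$. The $\ell^2$ norm in $n$ of this quantity is $O(\|w_i\|_{L^2})$. The triangle and Cauchy--Schwarz inequalities now give
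$$
\|Ew_1Ew_2\|_{L^s(I\times\R^d)}\lesssim(\alpha/\hbar)^d\big(\tau(\alpha\tau)^d\big)^{1/s}\lambda^{-(d+1)/s+\kappa}\|w_1\|_{L^2}\|w_2\|_{L^2}.
$$
Since $\alpha/\hbar=\lambda^{1/2}/\rho$ and $\alpha\tau=\lambda^{1/2}\rho$, the coefficient equals $\tau^{1/s}\rho^{-d(1-1/s)}\lambda^{-1/(d+3)+\kappa}$. Each cube belongs to boundedly many pairs, so \eqref{high} follows for small $\kappa$.

\emph{Step 2: $[u]_{q_0-1,q_0}\lesssim m^\gamma$ for every $I$.} By Lemma \ref{one} and H\"older's inequality in time, $[u]_{a,b}\lesssim1$ whenever $(a_0,b)$ is admissible and $1\le a\le a_0$. The point $(1/(q_0-1),1/q_0)$ is interior to the corresponding set of points $(1/a,1/b)$. It thus lies strictly between $(1/2s,1/2s)$ and another point of that set. Step 1 and H\"older's inequality give the claim.

\emph{Step 3.} We pass to $L^{q_0}$ through a refined fractional integration inequality; compare \cite{JKV}. Write $q=q_0$ and
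$$
\psi(t)=\one_{I_0}(t)\big(\hbar^{1/q}\|u(t)\|_{L^q}\big)^{q-1},\qquad
Z=\int\psi^{q'}dt=\hbar\|u\|_{L^q(I_0\times\R^d)}^q .
$$
Step 2 says that $M:=\sup_I|I|^{-1/q}\int_I\psi\lesssim m^\gamma$. Pair $u$ with $\hbar|u|^{q-2}u$, and use the $L^{q'}\to L^q$ bound $C|\hbar t|^{-2/q}$ that follows from \eqref{short}. This gives
$$
Z^2\lesssim\iint|t-t'|^{-2/q}\psi(t)\psi(t')\,dt\,dt'.
$$
Let $\psi^*$ be the Hardy--Littlewood maximal function of $\psi$. Splitting at $|t-t'|=\varrho$ and optimizing in $\varrho$, as in Hedberg's inequality, we find
$$
\int|t-t'|^{-2/q}\psi(t')\,dt'\lesssim\inf_{\varrho>0}\big(\varrho^{1-2/q}\psi^*(t)+\varrho^{-1/q}M\big)\lesssim\psi^*(t)^{\frac1{q-1}}M^{\frac{q-2}{q-1}}.
$$
The maximal theorem in $L^{q'}$ yields $Z^2\lesssim M^{(q-2)/(q-1)}Z$, which proves the lemma.
\end{proof}

\subsection{Spreading along the ray}

\begin{lemma}\label{spread}
Let $c$ be small, $2^{n_0}\le\Lambda\le\omega_j^{-c}$ and $|t|\le\ep/h$. For $Q\in\mathcal Q_j$ and $Q'\in\mathcal Q_l$,
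$$
\|\one_QB_jU(t)B_l^*\one_{Q'}\|_{L^2\to L^2}\lesssim\Lambda^{-1/4}.
$$
\end{lemma}

\begin{proof}
Use the variables of scale $2^l$, and note that $\Lambda\le h^{-c}$. By Lemma \ref{prop} we may assume $t\approx\Lambda$. The balls $Q'$ and $Q$ have radii $\hbar^{1/2}$ and $\rho=(\hbar\Lambda)^{1/2}$.

Let $\mathcal E=\xi\cdot\partial_\xi$. By homogeneity $[\mathcal E,H_k]=H_k$. Hence \eqref{pert} gives $[H_\p,\mathcal E]+H_\p=O(\omega_j)$ along the trajectories from $\B_l$, up to time $t$. This means that $\mathcal E+tH_\p$ solves the linearized Hamilton equation with an error $O(\omega_j)$. Since the linearized flow is $O(\Lambda^C)$,
$$
\partial_\eta X(t,y,\eta)\,\eta=t\,\partial_\xi\p(X,\Xi)+O(\omega_j\Lambda^C).
$$
Thus $|\partial_\eta X|\gtrsim\Lambda$ on $\B_l$ if $c$ is small and $n_0$ is large. We may therefore write $\overline{b_l}=\sum_{a=1}^de_a$, where the $e_a$ are bounded and tame and $|\partial_\eta X_a|\gtrsim\Lambda$ on $\supp e_a$. Then $B_l^*=\sum_a\Op(e_a)+O(\hbar)$, and $\|\Op(e_a)\|\lesssim1+\hbar^{1/2}\Lambda^C\lesssim1$.

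The kernel of $B_j$ decays rapidly at the scale $\hbar$, so $\one_QB_j=\one_QB_j\one_{2Q}+O(\hbar^\infty)$. Let $x^0$ be the center of $Q$. We bound $\one_{2Q}$ by $\chi((x_a-x_a^0)/\rho)$, where $\chi\ge0$ is a Schwartz function with Fourier transform supported in $[-1,1]$. This gives
\begin{equation}\label{Ms}
\|\one_{2Q}\,\U(t)\Op(e_a)\one_{Q'}\|^2\lesssim\int_{-1}^1\|\one_{Q'}M_\sigma\one_{Q'}\|\,d\sigma,
\end{equation}
where $M_\sigma=\Op(e_a)^*\U(-t)e^{i\sigma x_a/\rho}\U(t)\Op(e_a)$.

If $b$ is supported in $\supp b_l$ and $|\partial^\alpha b|\lesssim\hbar^{-|\alpha|/2}\Lambda^{C_\alpha}$, then
$$
\U(t)\Op(b)\U(-t)=\Op(b\circ\Phi_{-t})+O(\hbar^{1/2}\Lambda^C).
$$
Indeed, the transported symbols satisfy the same bounds. In the Weyl calculus, $\frac i\hbar[\Op(\p),\Op(b)]-\Op(H_\p b)$ involves only derivatives of order at least three, so its norm is $O(\hbar^2\hbar^{-3/2}\Lambda^C)$. Integration in time gives the formula. Combining it with the composition formula, we obtain
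$$
M_\sigma=\Op\big(|e_a|^2e^{i\sigma X_a/\rho}\big)+O(\hbar^{1/2}\Lambda^C).
$$

At $(y,y')\in Q'\times Q'$, the kernel of the main term is $(2\pi\hbar)^{-d}$ times an integral in $\eta$ with tame amplitude and phase
$$
\hbar^{-1/2}\Big(\frac{y-y'}{\hbar^{1/2}}\cdot\eta+\sigma\Lambda^{-1/2}X_a\big(t,\tfrac{y+y'}2,\eta\big)\Big).
$$
The expression in parentheses is tame in $\eta$. Its $\eta$-gradient has length at least $1$ if $|\sigma|\ge C\Lambda^{-1/2}$ with $C$ large. For these $\sigma$, finitely many integrations by parts give $\|\one_{Q'}M_\sigma\one_{Q'}\|\lesssim\hbar^{1/2}\Lambda^C$. For the other $\sigma$ we use $\|M_\sigma\|\lesssim1$. So \eqref{Ms} is $O(\Lambda^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\|F\|_{L^{q_0'}}=h^{1/q_0}$ and $v=T_l^*F$, so that $\|v\|_{L^2}\lesssim1$. Fix $t\in\J$, $Q\in\mathcal Q_j$ and a unit vector $\phi\in L^2$, and put $v'=U(-t)B_j^*\one_Q\phi$. The adjoint of Lemma \ref{spread} gives $\|T_lv'(t')\|_{L^2(Q')}\lesssim\Lambda^{-1/4}$ for all $t'\in\J$ and $Q'\in\mathcal Q_l$. By Lemma \ref{refined} for $T_l$,
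$$
|\langle T_jv(t),\one_Q\phi\rangle|=|\langle F,T_lv'\rangle|\lesssim\Lambda^{-\gamma/4}.
$$
Take the supremum over $\phi,Q,t$ and apply Lemma \ref{refined} for $T_j$. This gives $h^{1/q_0}\|T_jv\|_{L^{q_0}}\lesssim\Lambda^{-\gamma^2/4}$, as required.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Write $x=(x_1,x')$ and $\mathbf e=(1,0,\dots,0)$. If $|g-I|+\jb x|\nabla g|$ is small enough, then $H_k^2(1+|x|^2)\ge|\xi|^2$ everywhere. This implies both Assumption \ref{C} and the nontrapping condition.

In each case we shall find, for a sequence $h\to0$, functions $\varphi$ and radii $R_h\to\infty$ such that
\begin{equation}\label{goal}
\|\varphi\|_{L^2}\lesssim1,\qquad\|H\varphi\|_{L^2}\lesssim h^{-3},\qquad
\|\one_{|x|>R_h}e^{-itH}\varphi\|_{L^p([0,1];L^q)}^p\gtrsim\ell_p(1/h).
\end{equation}
This suffices. Indeed, splitting the spectrum at $|E|=h^{-4}$ shows that $\|\mathfrak m(|H|)\varphi\|_{L^2}\lesssim\mathfrak m(h^{-4})=o(\ell_p(1/h)^{1/p})$.

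\subsection{The endpoint}

We construct a chain of lenses that refocuses a fixed cone of rays at every point $2^n\mathbf e$. Near a focus the solution resembles the zonal harmonics that give the endpoint loss on the sphere in \cite{BGT}.

\emph{The metric.} Choose a smooth $w>0$ on $(0,1)$ with $w(r)=r$ for $r\le1/3$ and $w(r)=1-r$ for $r\ge2/3$. For $\omega\in\mathbb S^{d-1}$ in a small cap around $\mathbf e$, the map
$$
\Theta(r,\omega)=\big(1+r-w(r)\dot w(r)(1-\omega_1),\ w(r)\omega'\big)
$$
is a diffeomorphism onto its image. It equals $\mathbf e+r\omega$ for $r\le1/3$, and $2\mathbf e-(1-r)(\omega_1,-\omega')$ for $r\ge2/3$. Hence the metric $\tilde G=\Theta_*(dr^2+w^2d\omega^2)$ is Euclidean for these $r$.

Using $\omega'$ as coordinates on the cap, we have
$$
\partial_r\Theta=(1,\dot w\omega')+O(|\omega'|^2),\qquad
\partial_{\omega'}\Theta\,\zeta=(-w\dot w\,\omega'\cdot\zeta,\ w\zeta)+O(|\omega'|^2|\zeta|).
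$$
It follows that $\tilde G-I=O(|x'|^2)$. Let $\chi$ be a cutoff equal to $1$ near $0$, and let $\kappa$ be small. Then $G=I+\chi(x'/\kappa)(\tilde G-I)$ is a perturbation of $I$ that is compactly supported in $\{1<x_1<2\}$ and has $C^1$ norm $O(\kappa)$. It agrees with $\tilde G$ on $\Theta((0,1)\times\Omega)$ for a smaller cap $\Omega$.

Extend $G$ by $G(2^nx)=G(x)$ for $1\le x_1\le2$ and $n\ge0$, and by $G=I$ for $x_1\le1$. Then $g=G^{-1}$ satisfies the required bounds. With $\varrho=(\det G)^{1/4}$, the operator $\varrho^{-1}H\varrho+\frac12\Delta_G$ is multiplication by a function of size $O(\jb x^{-2})$.

\emph{Quasimodes.} Let $0\le a\in C_0^\infty(\Omega)$ be nonzero and even in $\omega'$. Put $d_0=(d-1)/2$ and
$$
Y(x)=\Big(\frac\lambda{2\pi}\Big)^{d_0}\int e^{i\lambda x\cdot\omega}a(\omega)\,d\omega,\qquad|\lambda-1/h|\le1 .
$$
This function solves the flat Helmholtz equation. By stationary phase,
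\begin{equation}\label{herg}
Y(r\omega)=r^{-d_0}\sum_\pm e^{\pm i(\lambda r-\pi d_0/2)}\big(a(\pm\omega)+a_\pm(\lambda r,\omega)\big),\qquad\lambda r\ge1,
\end{equation}
where the $a_\pm$ are symbols of order $-1$ in $\lambda r$. Moreover $Y$ decays rapidly outside the double cone over $\Omega$. For $n\ge0$ define
\begin{align*}
Y_n(x)&=e^{-i\pi nd_0}e^{i\lambda2^n}Y(x-2^n\mathbf e),\\
Z(2^n\Theta(r,\omega))&=e^{-i\pi(n+1/2)d_0}e^{i\lambda2^n(1+r)}(2^nw(r))^{-d_0}a(\omega),
\end{align*}
with $Z=0$ elsewhere.

For $n\ge1$ let $\chi_n(x)=\tilde\chi(2^{-n}x-\mathbf e)$, where $\tilde\chi=1$ for $|x|\le1/20$ and $\tilde\chi=0$ for $|x|\ge1/10$. Let $\chi_0(x_1)$ equal $1$ for $x_1\le21/20$ and $0$ for $x_1\ge11/10$. The metric is flat on the supports of all these cutoffs. Put
$$
W_\lambda=\sum_n\chi_nY_n+\Big(1-\sum_n\chi_n\Big)\varrho Z .
$$

Since $\Delta_{\tilde G}=w^{-2d_0}\partial_rw^{2d_0}\partial_r+w^{-2}\Delta_\omega$, we have $(H-\lambda^2/2)\varrho Z=O(2^{-n(d_0+2)})$ on the part of $\supp(1-\sum\chi_n)$ where $|x|\approx2^n$. By \eqref{herg}, on $\supp\nabla\chi_n$ we have
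$$
\lambda|Y_n-Z|+|\nabla(Y_n-Z)|\lesssim2^{-n(d_0+1)},
$$
with additional rapid decay in $x'$ when $n=0$. Consequently
$$
\|(H-\lambda^2/2)W_\lambda\|_{L^2}\lesssim\sum_n2^{-3n/2}\lesssim1 .
$$
On $\{|x|\le h^{-2}\}$, both $W_\lambda$ and $h\nabla W_\lambda$ have $L^2$ norm $O(h^{-1})$. So the truncation $\tilde W_\lambda=\tilde\chi(h^2x)W_\lambda\in C_0^\infty$ also satisfies $\|(H-\lambda^2/2)\tilde W_\lambda\|_{L^2}\lesssim1$.

\emph{The solution.} Take a nonzero $\zeta\ge0$ in $C_0^\infty((-1,1))$, and set
$$
u(t)=\int e^{-it\lambda^2/2}\,\tilde W_\lambda\,\zeta(\lambda-1/h)\,d\lambda,\qquad\varphi=u(0).
$$
Then $\|H\varphi\|_{L^2}\lesssim h^{-3}$ and $\|e^{-itH}\varphi-u(t)\|_{L^2}\lesssim|t|$.

By Plancherel's theorem, $Y_0$ contributes $O(1)$ to $\|\varphi\|_{L^2}$. In each of the other terms, on $|x|\approx2^n$, the $\lambda$-derivative of the phase is comparable to $2^n$. Here we use \eqref{herg} for $|x-2^n\mathbf e|\ge2$, and otherwise the bound $|Y(y)|+|\partial_\lambda Y(y)|\lesssim|y|^{-d_0}$ for $|y|\le2$. One integration by parts in $\lambda$ shows that such a term contributes $O(2^{-n}2^{n/2})$. Hence $\|\varphi\|_{L^2}\lesssim1$.

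Now let $h^{-1/8}\le2^n\le h^{-1/4}$, $|t-h2^n|\le ch$ and $|x-2^n\mathbf e|\le ch$. Then $\tilde W_\lambda(x)=Y_n(x)$. The phase $\lambda2^n-t\lambda^2/2+\lambda(x-2^n\mathbf e)\cdot\omega$ varies by $O(c+t)$ over the domain of integration in $(\lambda,\omega)$, so $|u(t,x)|\gtrsim h^{-d_0}$. The $L^2$ norm of $u(t)$ on this ball is therefore $\gtrsim h^{1/2}$, whereas the error $e^{-itH}\varphi-u(t)$ is $O(h^{3/4})$ in $L^2$.

By H\"older's inequality, the $L^{2d/(d-2)}$ norm of $e^{-itH}\varphi$ on the ball is $\gtrsim h^{-1/2}$. There are $\gtrsim\log(1/h)$ such time intervals, and they are disjoint and of length $2ch$. This proves \eqref{goal} in case (1).\qed

\subsection{Non-endpoint pairs}

We now use a critical potential to cancel the spreading of Lemma \ref{spread}. The mechanism is that of an isochronous beam line in charged-particle optics.

\emph{One dyadic step.} Let $M=2^{43}$. There are $K_\pm\in C_0^\infty((1,2))$ for which the equation $\ddot J+K_\pm J=0$ maps the data $(J,\dot J)$ at $t=1$ to the data at $t=2$ by the matrix $\operatorname{diag}(M^{\pm1},M^{\mp1})$.

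To see this, choose a smooth $\vartheta$ with $\dot\vartheta>0$ that equals $\arctan(t-1)$ near $1$ and $2\pi+\arctan(M^{\mp2}(t-2))$ near $2$. The function $J=\dot\vartheta^{-1/2}e^{i\vartheta}$ satisfies $\operatorname{Im}(\bar J\dot J)=1$, so $K_\pm=-\ddot J/J$ is real. Moreover $J=1+i(t-1)$ near $1$ and $J=M^{\pm1}+iM^{\mp1}(t-2)$ near $2$, which proves the claim. The rescaled coefficient $r^{-2}K_\pm(t/r)$ gives the same matrix on $(r,2r)$.

\emph{One cell.} Let $m$ be a large integer and $r=2^{-16m}/h$. The \emph{cell} $[r,2^{8m}r]$ has length $T_m=(2^{8m}-1)r$ and consists of the steps $[2^nr,2^{n+1}r]$, $0\le n<8m$. Let $(e_n)$ be the sequence with increments $\pm1$ that moves monotonically between the successive values
$$
e_0=0,\quad e_m=-m,\quad e_{3m}=m,\quad e_{5m}=-m,\quad e_{7m}=m,\quad e_{8m}=0 .
$$
On step $n$ let $K$ be the rescaled $K_\pm$, with the sign of $e_{n+1}-e_n$. Put $L=\partial_t^2+K$. Let $J_1,J_2$ solve $LJ=0$ with data $(1,0)$ and $(0,1/r)$ at $t=r$. Their data at $2^nr$ are $(M^{e_n},0)$ and $(0,M^{-e_n}/r)$. In particular, every solution has the same data at both ends of the cell.

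Choose cutoffs $\chi_1,\chi_2$ with $|\partial_t^N\chi_i|\lesssim t^{-N}$ as follows. The function $\chi_1$ rises from $0$ to $1$ inside step $m$ and falls to $0$ inside step $5m$. The function $\chi_2$ does the same inside steps $3m$ and $7m$. On $\supp\dot\chi_i$ we have $|\partial_t^NJ_i|\lesssim2^{7m}M^{-m}t^{-N}$. For $F_i=\chi_iJ_i$, integration by parts gives
$$
\int F_iLF_i=-\int\dot\chi_i^2J_i^2=O(2^{14m}M^{-2m}/r),\qquad
\int F_1LF_2=J_1\dot J_2-\dot J_1J_2=\frac1r .
$$
We can therefore choose $a\approx2^{4m}r$ so that $F=a(F_1+F_2)$ and $\beta=-LF$ satisfy
\begin{equation}\label{iso}
\int\beta F\,dt=-T_m,\qquad\int\beta J\,dt=0\quad\text{whenever }LJ=0 .
\end{equation}
Since $2^{11m}M^{-m}=(hr)^2$, we have, uniformly in $m$ and $h$,
\begin{equation}\label{beta}
|\partial_t^NK|\lesssim t^{-2-N},\qquad|\partial_t^N\beta|\lesssim2^{11m}M^{-m}r\,t^{-2-N}\le h^2t^{1-N}.
\end{equation}

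\emph{The operator.} Use the cells for which $m$ is a power of $2$ with $m_0\le m\le c\log_2(1/h)$, where $m_0$ is large and $c\le1/32$. These cells are adjacent, and their number is comparable to $\log\log(1/h)$. For $x_1$ in their union, put
$$
g^{11}=1+\chi\Big(\frac{x'}{\kappa x_1}\Big)\big(K(x_1)|x'|^2+\beta(x_1)x_2\big),\qquad
V=-\frac1{2h^2}\chi\Big(\frac{x'}{\kappa x_1}\Big)\beta(x_1)x_2 ,
$$
and let the other entries of $g$ be those of $I$. These perturbations are supported in $h^{-1/2}\le x_1\le h^{-1}$. We insert them for a sequence of $h$ tending to $0$ so fast that these regions are disjoint, and we take $g=I$ and $V=0$ elsewhere. By \eqref{beta}, Assumption \ref{A} holds and $|g-I|+\jb x|\nabla g|\lesssim\kappa+2^{-16m_0}$.

Fix $h$ in this sequence. Near the part of the axis covered by its cells, the symbol of $h^2H$ is, apart from the term $\frac{h^2}8\partial_1^2g^{11}$,
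$$
\tfrac12|\xi|^2+\tfrac12K(x_1)|x'|^2\xi_1^2+\tfrac12\beta(x_1)x_2(\xi_1^2-1).
$$
This Hamiltonian has the trajectory $(t\mathbf e,\mathbf e)$. The linearized equations for a variation $(z,\zeta)$ are $\dot z'=\zeta'$ and
$$
\dot\zeta_1=0,\qquad\dot z_1=\zeta_1+\beta z_2,\qquad Lz_2=-\beta\zeta_1,\qquad Lz_b=0\quad(b\ge3).
$$
On a cell, $z_2=\zeta_1F+J$ with $LJ=0$, and $F$ vanishes near both ends. By \eqref{iso}, the total change of $z_1$ is $\zeta_1T_m+\int\beta z_2=0$. Hence \emph{the linearized flow across each cell is the identity}.

\emph{The solution.} Let $r_*\ge h^{-1+16c}$ be the left end of the first cell, and pass to the variables of scale $r_*$. The ray now runs for a time at most $\Lambda=h^{-16c}$. By \eqref{beta} and Gronwall's inequality for $(z/t,\zeta)$, its linearized flow is $O(\Lambda^C)$, with $C$ independent of $c$. Take
$$
\varphi=(\pi\hbar)^{-d/4}\exp\big(ix_1/\hbar-|x-\mathbf e|^2/(2\hbar)\big).
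$$
Then $\|H\varphi\|_{L^2}\lesssim h^{-2}$. As in \cite{CR}, let $u(t)$ be the evolution of $\varphi$ under the Weyl quantization of the second-order Taylor polynomial of the above Hamiltonian along the ray. This is a Gaussian centered on the ray, whose phase-space covariance is transported by the linearized flow.

Its widths in $x$ and $\hbar D$ are thus $O(\hbar^{1/2}\Lambda^C)$. The Taylor remainder, applied to $u(t)$, therefore has $L^2$ norm $O(\hbar^{3/2}\Lambda^C)$. Indeed, the coefficients have bounded derivatives near the ray, and $u(t)$ is exponentially small away from it. By Duhamel's formula,
$$
\|\U(t)\varphi-u(t)\|_{L^2}\lesssim\hbar^{1/2}\Lambda^C=o(1)
$$
if $c$ is small.

At the left end of every cell the linearized flow is the identity, and it remains bounded for the next unit of rescaled time. During that time the solution has at least half of its mass in a ball of radius $C\hbar^{1/2}$. In the original variables this is a ball of radius $C(hr_*)^{1/2}$ lying in $\{|x|>r_*/2\}$, and the time interval is a subinterval of $[0,1]$ of length $hr_*$.

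By H\"older's inequality, each of these disjoint intervals contributes at least a constant multiple of
$$
hr_*\,(hr_*)^{-\frac{pd}2(\frac12-\frac1q)}=1
$$
to the $p$th power of the $L^pL^q$ norm. There are $\gtrsim\log\log(1/h)$ such intervals. This proves \eqref{goal} in case (2).\qed

\end{document}
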